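\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathbb M}
\newcommand{\one}{\mathbf 1}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}

\begin{document}
\title{The Titchmarsh divisor problem, uniformly in the order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N37; 11N36}

\begin{abstract}
For fixed $h\neq0$, we evaluate $\sum_{x<n\le2x}\Lambda(n)\tau_z(n+h)$, and the same sum over somewhat shorter intervals, uniformly for complex $z$ with $1/\log\log x\le|z|\le(\log x)^c$. For a real order $k\le(\log x)^c$, the expected asymptotic formula holds as soon as $k\log\log x\to\infty$. For a fixed order, the error term is $x(\log x)^{-1}\exp(O(\sqrt{\log\log x}))$.
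\end{abstract}
\maketitle

\section{Introduction}

A shifted prime should factor like a random integer of its size, once congruence conditions are allowed for. The divisor functions $\tau_z$, defined by $\zeta(s)^z=\sum\tau_z(n)n^{-s}$, test this belief. For $k>0$ and $h\ne0$, it predicts
\begin{equation}\label{asymp}
\sum_{x<n\le2x}\Lambda(n)\tau_k(n+h)\sim C_{k,h}\,x(\log x)^{k-1}.
\end{equation}
Each order $k$ sees different integers. A large order gives weight to a sparse set of integers with many prime factors, while $k\to0$ leads to prime pairs. It is therefore natural to ask how far $k$ may vary with $x$.

The case $k=2$ was proved by Titchmarsh \cite{Ti} under the generalized Riemann hypothesis and by Linnik \cite{Lin} unconditionally. Fouvry \cite{Fo} and Bombieri--Friedlander--Iwaniec \cite{BFI} saved an arbitrary power of $\log x$. For integers $k\ge3$, Matom\"aki--Radziwi{\l}{\l}--Tao \cite{MRT} treated almost all shifts.

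Fixed shifts became accessible through the graph estimates of OpenAI \cite{Oa,Ob}, which build on Helfgott--Radziwi{\l}{\l} \cite{HR} and Pilatte \cite{Pil}, and through their use by Walsh \cite{Wa} and L\"u--Wang--Wu \cite{LWW}. Hu--L\"u--Wang--Wu \cite{HLWW} proved \eqref{asymp} for every fixed integer $k\ge2$, without a rate. Hughes \cite[Corollary 6]{Hu} then obtained the error term $O(x(\log x)^{k/2-1+\varepsilon})$, which determines the top $\lceil k/2\rceil$ coefficients of the expected polynomial. His Theorem 7 compares primes with sifted integers for fractional orders as well. For $\tau_{-1}=\mu$, the saving is $(\log x)^{1/2-\varepsilon}$; see Lichtman \cite{Lic} and \cite{Hu}. The order is fixed in all these results.

In this paper the order is complex and varies with $x$. For $\Re s>0$, put
\[
G_{z,h}(s)=\prod_{p\mid h}\frac{(1-p^{-s})^z}{1-p^{-1}}\prod_{p\nmid h}\Big(1-\frac{(1-p^{-s})^z}{p-1}\Big)\frac1{1-p^{-1}},
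\]
and define
\[
\mathcal M_{z,h}(x,H)=\frac1{2\pi i}\int\zeta(s)^zG_{z,h}(s)\frac{(x+H)^s-x^s}{s}\,ds,
\]
where $s=1+e^{i\vartheta}/100$ with $-\pi<\vartheta<\pi$. Let $\iota=1$ for even $h$ and $\iota=2$ for odd $h$. We write $L=\log x$.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following property. Fix $h\ne0$. Let $z\in\mathbb C$ and $\kappa=|z|$, and suppose that
\[
1/\log L\le\kappa\le L^c,\qquad 0\le\log(x/H)\le\min(1,\kappa)(\log L)^2.
\]
Put $W=L^{1+\kappa}x/H$ and $\mathcal E=\sqrt{\kappa\log(2+\kappa)\log W}$. Then
\[
\sum_{x<n\le x+H}\Lambda(n)\tau_z(n+h)=\mathcal M_{z,h}(x,H)+O_h\Big(\min(1,\kappa)^\iota\,\frac HL\,e^{C\mathcal E}\Big).
\]
\end{theorem}

\begin{corollary}\label{real}
Let $C_{k,h}=G_{k,h}(1)/\Gamma(k)$. There is an absolute $c>0$ such that
\[
\sum_{x<n\le x+H}\Lambda(n)\tau_k(n+h)=C_{k,h}HL^{k-1}\big(1+O_h(L^{-1/2}+L^{-k/2})\big)
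\]
uniformly for real $1/\log L\le k\le L^c$ and $0\le\log(x/H)\le c\min(1,k)(\log L)^2$. In particular, \eqref{asymp} holds whenever $k\log\log x\to\infty$ and $k\le(\log x)^c$.
\end{corollary}

For a fixed integer $k\ge2$, the main term is a residue, and Theorem~\ref{main} reads
\[
\sum_{x<n\le2x}\Lambda(n)\tau_k(n+h)=xP_{k,h}(\log x)+O_{k,h}\Big(\frac x{\log x}\exp\big(C_k\sqrt{\log\log x}\big)\Big),
\]
where $P_{k,h}$ has degree $k-1$. The same bound holds for $\sum\Lambda(n)\mu(n+h)$.

We do not obtain the conjectured error $O(xL^{-A})$ for fixed $k$. At the lower end of the range, however, our error term cannot be improved without proving the twin prime conjecture. Indeed, for even $h$, $H=x$ and $|z|=1/\log L$, it is $O(|z|x/L)$. Since $\partial_z\tau_z(n)|_{z=0}=\Lambda(n)/\log n$, an error $o(|z|x/L)$ on this circle would give the Hardy--Littlewood asymptotic for prime pairs by Cauchy's formula.

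As in \cite{Hu}, we compare primes with sifted integers when $n+h$ has enough prime factors, and we sieve the remaining $n$. The comparison in \cite[Theorem 12]{Hu} uses a fixed number of primes below $\exp(L^{1/2-\varepsilon})$. Our Proposition~\ref{compare} allows a growing number of primes, which may exceed $\exp(L^{1-\varepsilon})$. The determinant graph and the lists of auxiliary primes in its proof come from \cite{Oa,Ob}. We replace their long trace expansion by a repeated squaring argument, loosely analogous to Nisan's generator \cite{Ni}, followed by a bound for random submatrices in the spirit of \cite{RV}.

The only recent preprint that we use as an input is the zero-free half-plane of \cite{Oc}, stated as Lemma~\ref{zf}. It is also used in \cite{Wa}, on which \cite{HLWW} depends.

\subsection*{Notation}
The letters $p,q$ denote primes, $e(t)=e^{2\pi it}$, and $c_d(t)$ is the Ramanujan sum. The functions $\omega$ and $\Omega$ count prime factors without and with multiplicity. Implied constants may depend on $h$, except those in exponents, and $x$ is large in terms of $h$. For an integer $k\ge\kappa$, we often use $|\tau_z|\le\tau_\kappa\le\tau_k\le k^{\Omega}$, $\tau_k^2\le\tau_{k^2}$ and $\sum_{n\le X}\tau_k(n)\le X(1+\log X)^{k-1}$.

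\section{The sifted model and auxiliary estimates}

\subsection{The sifted model}
For $L\le Z\le\exp(L^{1/3})$, let $\Pi=\prod_{p\le Z}p$, $V=\varphi(\Pi)/\Pi$ and $r_0=2\lceil\sqrt L\rceil$. We define
\[
\Lambda_Z(n)=\frac{\one_{(n,\Pi)=1}}V,\qquad \Lambda_Z^+(n)=\frac1V\sum_{d\mid(n,\Pi),\ \omega(d)\le r_0}\mu(d).
\]
Every $d$ here is $x^{o(1)}$. For multiplicative $g$, Rankin's trick gives
\begin{equation}\label{rankin}
\sum_{d\mid\Pi,\ \omega(d)>r_0}|g(d)|\le2^{-r_0}\prod_{p\le Z}(1+2|g(p)|),\qquad\text{and so}\qquad|\Lambda_Z^+-\Lambda_Z|\le e^{-\sqrt L}\tau_3.
\end{equation}

\subsection{Two quoted estimates}

\begin{lemma}[OpenAI \cite{Oc}]\label{zf}
No Dirichlet $L$-function has a zero with $\Re s>7/8$.
\end{lemma}

The classical deductions from the Riemann hypothesis \cite[Chapter 13]{MV}, made with $7/8$ in place of $1/2$, give the following for a character $\chi$ modulo $r$:
\begin{gather}
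\sum_{p\le X,\ p\equiv u\,(r)}p^{it}\ll\frac X{1+|t|}+X^{9/10}\log^2(r(2+|t|)),\label{primes}\\
\sum_{d\le X}\mu(d)\chi(d)\ll_\varepsilon r^\varepsilon X^{9/10},\label{mob}\\
\log L(s,\chi)\ll L^{1/4}\qquad(r\le x,\ \Re s\ge0.99,\ |\Im s|\le x,\ |s-1|\ge1/L).\label{logL}
\end{gather}
For the principal character, the plane is cut along $(-\infty,1]$. By partial summation, for $r,X\le x^2$ and $1\le v\le x^2$,
\begin{equation}\label{mob2}
\sum_{\substack{d\le X\\(d,r)=1}}\frac{\mu(d)}d\ll_\varepsilon\frac{x^\varepsilon}{X^{1/10}},\qquad
\sum_{\substack{d\le X\\(d,r)=1}}\frac{\mu(d)}d\log\frac vd=\frac r{\varphi(r)}+O_\varepsilon\Big(\frac{x^\varepsilon}{X^{1/10}}\Big).
\end{equation}

\begin{lemma}[{Bettin--Chandee \cite[Corollary 1]{BC}}]\label{BC}
Let $f_i$ be supported on $[M_i/2,M_i]$, with $f_i^{(j)}\ll_j(\eta/M_i)^j$ for some $\eta>1$. Let $\gamma_i$ be sequences on $[N_i/2,N_i]$, and suppose that $M_1N_2\asymp M_2N_1$. For $\rho\neq0$,
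\begin{multline*}
\sum_{m_1n_2-m_2n_1=\rho}f_1(m_1)f_2(m_2)\gamma_1(n_1)\gamma_2(n_2)\\
=\sum_{(n_1,n_2)\mid\rho}\frac{(n_1,n_2)}{n_1n_2}\gamma_1(n_1)\gamma_2(n_2)\int f_1\Big(\frac{v+\rho}{n_2}\Big)f_2\Big(\frac v{n_1}\Big)dv\\
+O\big(\eta^{3/2}\|\gamma_1\|_2\|\gamma_2\|_2(N_1N_2)^{7/20}(N_1+N_2)^{1/4+\varepsilon}(M_1M_2)^\varepsilon\big).
\end{multline*}
\end{lemma}

\subsection{Submatrices selected by residue classes}
For a finite complex matrix $X$, let $\|X\|$ be the operator norm and $\|X\|_1=\sum|X_{ii'}|$. Let $\|X\|_\square$ be the maximum of $|\sum X_{ii'}f_ig_{i'}|$ over $|f_i|,|g_{i'}|\le1$. Grothendieck's factorization theorem \cite[Section 2]{Pis} provides probability weights $\pi$ on the rows and on the columns such that, for all $f,g$,
\begin{equation}\label{GT}
\Big|\sum X_{ii'}f_ig_{i'}\Big|\le2\|X\|_\square\Big(\sum\pi_i|f_i|^2\Big)^{1/2}\Big(\sum\pi_{i'}|g_{i'}|^2\Big)^{1/2}.
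\end{equation}
We also need the matrix Chernoff bound \cite[Theorem 1.1]{Tr}. If $Y_i$ are independent positive semidefinite $d\times d$ matrices with $\|Y_i\|\le\theta$ and $\|\sum\mathbb EY_i\|\le\theta$, then $\|\sum Y_i\|\ge t\theta$ has probability at most $d(e/t)^t$ for $t\ge e$.

\begin{lemma}\label{sample}
Fix $\varepsilon>0$, let $P$ be large, and let $k$ be an integer with $2/\varepsilon\le k\le P^{\varepsilon/2}$. Let $\mathcal P_1,\mathcal P_2$ be disjoint sets of primes in $(P,2P]$. Suppose that $X$ has at most $P^{\varepsilon k}$ rows and columns. Its rows are partitioned into sets $\mathcal I_{p,u}$ with $p\in\mathcal P_1$, $u\bmod p$, and its columns into sets $\mathcal J_{q,v}$ with $q\in\mathcal P_2$, $v\bmod q$. Rows and columns carry weights $\nu_i>0$ with total $|\nu|$. In each block $\mathcal I_{p,u}\times\mathcal J_{q,v}$, the absolute sum of row or column $i$ is at most $\rho\nu_i$, where $0<\rho\le1$.

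Let $X[j]$ have rows $\bigcup_p\mathcal I_{p,j}$ and columns $\bigcup_q\mathcal J_{q,j}$. For an integer $N\ge P^{5k}$,
\[
\frac1N\sum_{0\le j<N}\|X[j]\|_\square\ll P^{2\varepsilon-2}\big(\|X\|_\square+\sqrt\rho\,(\|X\|_1+P|\nu|)\big).
\]
\end{lemma}

\begin{proof}
Let $r_i$ be the absolute sum of row or column $i$ of $X$. Put
\[
w_i=2\|X\|_\square\pi_i/P+\sqrt\rho\,(r_i/P+\nu_i),\qquad X'_{ii'}=X_{ii'}/\sqrt{w_iw_{i'}}.
\]
Then $\|X'\|\le P$ by \eqref{GT}. We have $r_i\le Pw_i/\sqrt\rho$ and $\rho\nu_i\le\sqrt\rho\,w_i$. By Cauchy--Schwarz, the restriction of $X'$ to one set $\mathcal I_{p,u}$, or to one set $\mathcal J_{q,v}$, therefore has norm at most $\sqrt P$. A single block has norm at most $1$.

First choose the residues independently and uniformly, and put $t=P^\varepsilon$. Suppose that a matrix has norm at most $\sqrt{\theta P}$, and that each of its parts $\mathcal J_{q,v}$ has norm at most $\sqrt\theta$. By the Chernoff bound, its selected columns have norm at most $\sqrt{t\theta}$, except with probability $P^{\varepsilon k}(e/t)^t$. We apply this to $X'$ with $\theta=P$, and to each part $\mathcal I_{p,u}$ with $\theta=1$. We then select the rows in the same way, with $\theta=t$. The selected submatrix has norm at most $t$, except with probability less than $P^{-2k}$. Hence the sum of the $2k$th powers of its singular values has expectation $O(P^{3\varepsilon k})$.

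For $X'[j]$, this sum is a trace. It expands into at most $P^{2k}$ traces of products of blocks. Each is bounded by $P^{\varepsilon k}$ and has period at most $(2P)^{2k}$ in $j$. By the Chinese remainder theorem, the mean over $0\le j<N$ is also $O(P^{3\varepsilon k})$. Thus $\|X'[j]\|\le P^{2\varepsilon}$, except for a proportion $O(P^{-2})$ of the $j$, where we use the bound $P$. Finally, $\|X[j]\|_\square$ is at most $\|X'[j]\|$ times the sum of the selected $w_i$, and that sum has mean $O(P^{-1}\sum w_i)$.
\end{proof}

\section{Arithmetic progressions and an upper bound sieve}

In this section $1/\log L\le\kappa=|z|\le L^{1/100}$, $k=\lceil\kappa\rceil$ and $xe^{-\sqrt L}\le H\le x$.

\begin{proposition}\label{model}
We have
\[
\sum_{x<n\le x+H}\Lambda_Z(n)\tau_z(n+h)=\mathcal M_{z,h}(x,H)+O(xL^{O(k)}Z^{-1/2}).
\]
\end{proposition}

\begin{proof}
By \eqref{rankin} and Cauchy--Schwarz, we may replace $\Lambda_Z$ by $\Lambda_Z^+$ and sum over $x<n+h\le x+H$. For squarefree $d=d_1d_2$ with $d_1=(d,h)$,
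\[
\sum_{n\equiv h\,(d)}\frac{\tau_z(n)}{n^s}=\frac1{\varphi(d_2)}\sum_{\chi\bmod d_2}\bar\chi(h)L(s,\chi)^z\prod_{p\mid d_1}\big(1-(1-\chi(p)p^{-s})^z\big).
\]
We apply Perron's formula at height $x$ and move the contour to $\Re s=0.99$. By \eqref{logL}, the total error is $x^{0.99+o(1)}$. The principal character leaves the integral of $\zeta(s)^zg_s(d)((x+H)^s-x^s)/s$ along the loop formed by the circle $|s-1|=1/L$ and both sides of the cut. Here $g_s$ is multiplicative, with
\[
g_s(p)=1-(1-p^{-s})^z\quad(p\mid h),\qquad g_s(p)=\frac{(1-p^{-s})^z}{p-1}\quad(p\nmid h).
\]
On the loop, $\zeta(s)^z\ll L^{O(k)}$. Both $G_{z,h}(s)$ and $\prod_{p\le Z}(1+2|g_s(p)|)$ are at most $L^{O(k^2)}$ in absolute value. The part with $|s-1|>L^{-1/2}$ therefore contributes $O(xe^{-\sqrt L/2})$, both here and in $\mathcal M_{z,h}$. On the remaining part, $p^{-s}\ll1/p$ for $p\le Z$, so the product is $L^{O(k)}$. By \eqref{rankin}, we may complete the sum over $d$ to $V^{-1}\prod_{p\le Z}(1-g_s(p))$. This is the product of the factors of $G_{z,h}(s)$ with $p\le Z$. The other factors have product $1+O(kZ^{-0.99})$.
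\end{proof}

\begin{lemma}\label{sieve}
If $g$ is completely multiplicative and $0\le g\le1$, then
\begin{multline*}
\sum_{x<n\le x+H}(\Lambda+\Lambda_Z)(n)\tau_\kappa(n+h)g(n+h)\\
\ll\min(1,\kappa)^\iota\frac HL\exp\Big(O\Big(\kappa\log\log L+\kappa\sum_{p\le x}\frac{g(p)}p\Big)\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Higher prime powers contribute $O(x^{4/5})$ to the sum with $\Lambda$. Let $\Lambda^*$ be $\Lambda+\Lambda_Z$ with these terms removed. For $a\le3x^{1-1/k}$,
\begin{equation}\label{sv}
\sum_{b:\ x<ab-h\le x+H}\Lambda^*(ab-h)\prod_{p\mid b}g(p)\ll\frac{kH}{\varphi(a)}\prod_{p\le x^{1/10k}}\Big(1-\frac{1-g(p)}p\Big).
\end{equation}
If every $g(p)$ is $0$ or $1$, this is the usual two-dimensional sieve bound. The general case follows because both sides are affine in each $g(p)$. The last product is $\ll kL^{-1}\exp(\sum_{p\le x}g(p)/p)$.

For $\kappa>1$, we use $\tau_k(n)\le k\sum_{ab=n,\,b\ge n^{1/k}}\tau_{k-1}(a)$ and sum \eqref{sv} over $a$ with weight $k\tau_{k-1}(a)g(a)$. Since $a/\varphi(a)\ll\log L$, the lemma follows.

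For $\kappa\le1$, put $g_1(2)=1$ and $g_1(p)=\kappa+(1-\kappa)(\log p)/2L$ for $2<p\le3x$. We have $\tau_\kappa(n)\le\kappa^{\omega(n)}$. If the odd primes dividing $n\le3x$ have product at least $\sqrt x$, expansion of the product gives
\[
\tau_\kappa(n)\le4\kappa^{1+\one_{2\mid n}}\prod_{p\mid n}g_1(p).
\]
The other integers contribute $O(x^{4/5})$. For odd $h$, the integer $n+h$ is even whenever $\Lambda^*(n)\neq0$. We conclude by \eqref{sv} with $a=k=1$ and $gg_1$ in place of $g$.
\end{proof}

\section{The Type II estimate}

Let $\delta=1/1000$, and let $\varepsilon_0>0$ be a sufficiently small absolute constant. In this section and the next, $J\ge1$ is an integer, $S\ge2$, and
\begin{equation}\label{hyp}
(SL)^{\log L}\le Z\le\exp(L^{1/3}),\qquad JS^{1/J}\log P\le L/(\log L)^2.
\end{equation}
The nonempty set $\mathcal A$ consists of squarefree integers $a\le P^{\varepsilon_0}$, each with exactly $J$ prime factors, all exceeding $Z$. Thus $SL=P^{o(1)}$ and $P=x^{o(1)}$. We put
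\begin{equation}\label{N}
\mathcal N(G)=\sum_\ell\Big|\sum_{a\in\mathcal A}\sum_{P<p\le2P}G(ap\ell-h)\Big|\le\sum_n|G(n)|\tau(n+h).
\end{equation}

\begin{proposition}\label{typeII}
Let $x^\delta/2\le M\le x^{1/2-\delta}$ and $MN\asymp x$. Let $\beta$ be supported on the primes in $(N,2N]$, with $|\beta_n|\le2L$. Let $\alpha$ be supported on $(M,2M]$, with $|\alpha_m|\le\tau(m)$ and
\begin{equation}\label{osc}
\sum_{m\le X,\ m\equiv u\,(d)}\alpha_m\ll Mx^{-\delta/20}\qquad\text{for all $X$, $u$ and $d\le P$}.
\end{equation}
Then $\mathcal N(\alpha*\beta)\ll xL^{O(1)}S^{-c_0}$ for an absolute constant $c_0>0$.
\end{proposition}

\subsection{The determinant graph}
We split the sum over $(a,p)$ into $O(L^3)$ parts and treat each separately. After renaming $P$, we may assume that $\mathcal A\subset(Y_0,(1+1/L)Y_0]$ and that $p$ runs over the set $\mathcal P$ of primes in a subinterval of $(P,(1+1/L)P]$. Here $P$ and $Y_0$ are integers, and $Z/2\le Y_0\le P^{\varepsilon_0}$. Put $Y=Y_0P$. We call the products $A=ap$ and $B=bq$, with $a,b\in\mathcal A$ and $p,q\in\mathcal P$, \emph{labels}.

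Let $G\ll L\tau_3$ be supported on $n\asymp x$. Each label has a common factor with $O(YL/Z)$ labels. As in K\'atai's criterion \cite{Ka}, Cauchy--Schwarz gives
\begin{equation}\label{katai}
\Big(\sum_\ell\Big|\sum_AG(A\ell-h)\Big|\Big)^2\ll\frac xY\Big|\sum_{(A,B)=1}\sum_\ell G(A\ell-h)\overline{G(B\ell-h)}\Big|+\frac{x^2L^{O(1)}}Z.
\end{equation}

Let $\mathcal V=\{(m,s)\in\mathbb Z^2:M<m\le2M,\ (m,s)=1\}$. For coprime labels, an \emph{$(A,B)$-edge} leads from $\bv=(m,s)$ to $\bw=(r,n)$ if
\begin{equation}\label{edge}
Bmn-Ars=h(A-B).
\end{equation}
Equivalently, $mn+h=A\ell$ and $rs+h=B\ell$ for some $\ell$. The reverse is a $(B,A)$-edge. Hence
\[
TF(\bv)=\frac1Y\sum_{\text{edges }\bv\to\bw}F(\bw)
\]
defines a symmetric operator. For $G=\alpha*\beta$, the double sum in \eqref{katai} equals $Y\sum_\bv f\,\overline{Tf}$, where $f(m,s)=\alpha_m\overline{\beta_s}$. This function is supported on $\mathcal V$, since $s>2M$ is prime.

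On an edge, $(A,mn)=(B,rs)=1$ and $Ars\equiv h(B-A)\pmod{Bm}$. Thus $A$, $B$, $m$ and $s\bmod m$ determine $r$, and then $s\bmod Bm$. We record this as follows.
\begin{equation}\label{unique}
\begin{gathered}
\text{A vertex has at most one $(A,B)$-edge, and the integers $j$ for which}\\
\text{$(m,s+jm)$ has such an edge lie in one class modulo $B$.}
\end{gathered}
\end{equation}

We shall attach auxiliary data to the vertices. A \emph{store} is a finite probability space $\mathcal D$ with a positive integer-valued function $D$, where $|\mathcal D|$ and $\max D$ are $x^{o(1)}$. A \emph{state} $\xi$ is a vertex $(m,s)$ together with an element of $\mathcal D$, whose probability we denote by $\nu(\xi)$. Its \emph{position} is
\[
y(\xi)=s/(Dm).
\]
The state $\xi+j$ is obtained by replacing $s$ with $s+jDm$, and periods refer to this translation. Vertices are the case $D=1$. The operator $T$ acts on the vertex alone. We put
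\[
\langle F,G\rangle=\frac1x\sum_\xi\nu F\overline G,\qquad \M F=\lim_{X\to\infty}\frac1{MX}\sum_{\xi:\ 0<s\le X}\nu F,
\]
and take the norms $\|F\|_r$ with respect to $\nu/x$. Since $N/M\gg x^{2\delta}$, a function $F\ge0$ of period $x^{o(1)}$ satisfies $x^{-1}\sum_{s\asymp N}\nu F\ll\M F$. We call $F$ \emph{tame} if it is supported on $s\asymp N$ and $\|F\|_r\ll_rL^{O_r(1)}$ for every fixed $r$. The function $f$ is tame. By \eqref{katai}, it suffices to prove
\begin{equation}\label{goal}
\|Tf\|_2\ll L^{O(1)}S^{-2c_0}.
\end{equation}

\begin{lemma}\label{deg}
Let $\deg(\bv,B)$ count the $A$ for which $\bv$ has an $(A,B)$-edge. Then $\M\deg(\cdot,B)^k\ll_kL^{2^k}$ for each fixed integer $k\ge1$. Moreover, $T$ preserves tameness.
\end{lemma}

\begin{proof}
We may assume $(s,Bm)=1$, and we parametrize $s\bmod Bm$ by $u\in[0,Bm)$ with $us\equiv-1$. An edge gives $Ar=h(A-B)u+jBm$, and so $hu\equiv jm\pmod A$. While $u$ stays in an interval of length $m$, the integer $j$ takes $O(1)$ values for each $A$. The proportion of $u$ with edges for all of $A_1,\dots,A_k$ is therefore $O_k(1/[A_1,\dots,A_k])$. The sum of these bounds is $\ll\sum_{n\le x}\tau(n)^k/n\ll L^{2^k}$.

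It follows that $T1$ is tame when restricted to $s\asymp N$. H\"older's inequality and symmetry give
\[
\|TF\|_k^{2k}\le\langle(T1)^{2k-1},\one_{s\asymp N}\rangle\,\langle T1,|F|^{2k}\rangle.\qedhere
\]
\end{proof}

\subsection{Spread kernels}
A kernel $K\ge0$ on states acts by $KF(\xi)=\sum_{\xi'}K(\xi,\xi')F(\xi')$. We call it \emph{admissible of length $l\le L$} if it commutes with $\xi\mapsto\xi+1$, if $K1\le1$ and $K^*1\le1$, and if on its support
\[
|\log(D'/D)|\le2l/L,\qquad|y(\xi')-y(\xi)|\le|h|l/M^2.
\]
Lengths add under composition. An admissible kernel contracts each $\|\cdot\|_r$, preserves tameness and periods, and satisfies $\M(KF)\ll\M F$ for periodic $F\ge0$. It is \emph{$S_1$-spread} if
\[
\sum_{\xi':\ y(\xi')=y}K(\xi,\xi')\le1/S_1\qquad\text{for all $\xi$ and $y$}.
\]

A product of kernels is a weighted sum over paths. The \emph{mass} of a set of paths is $x^{-1}\sum\nu(\text{start})\cdot\text{weight}$, taken over those starting at $s\asymp N$. Each summand is unchanged when we reverse the path and pass to the adjoint. Let $K$ be admissible or equal to $T$, and let $F,G$ be tame. By Cauchy--Schwarz,
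\begin{equation}\label{delete}
\text{deleting paths of mass $\mathfrak m$ from $K$ changes $\langle F,KG\rangle$ by $O(\mathfrak m^{1/2}L^{O(1)})$.}
\end{equation}

To \emph{add a slot} is to enlarge the store by an independent uniform integer in $(Y,2Y]$, and to multiply $D$ by it. Old kernels ignore the slot, and they remain admissible and spread. For $\Delta\ge1$, the \emph{step} on this slot is
\[
UF(\bv,B)=\Delta^{-1}\sum F(\bw,A),
\]
where the sum is over the $(A,B)$-edges $\bv\to\bw$ with $\deg(\bv,B),\deg(\bw,A)\le\Delta$. It is self-adjoint, and it is admissible of length $1$ by \eqref{edge}. If $F$ does not depend on the slot, the average of $UF$ over the slot is $T_\Delta F$, where $\Delta T_\Delta$ is $T$ restricted to these edges. Lemma~\ref{deg} and \eqref{delete} give, for tame $F,G$ and fixed $r$,
\begin{equation}\label{prune}
\langle F,TG\rangle=\Delta\langle F,T_\Delta G\rangle+O_r(L^{O_r(1)}\Delta^{-r}).
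\end{equation}

The next lemma says that an edge nearly identifies the position from which it starts.

\begin{lemma}\label{crowd}
Let $K$ be admissible and $S_1$-spread. Call $(\xi_0,p,B)$ \emph{crowded} if the states $\xi$ having an $(A,B)$-edge with $p\mid A$ have total weight $\sum K(\xi_0,\xi)>2/S_1$. Then
\[
\M_{\xi_0}\frac1Y\sum_\xi K(\xi_0,\xi)\,\#\{(ap,B)\text{-edges at }\xi:(\xi_0,p,B)\text{ is crowded}\}\ll S_1P^{-1/4}.
\]
\end{lemma}

\begin{proof}
By \eqref{unique}, the mean number of edges at $\xi$ with $q\mid D$ is $O(LY_0)$, so we may ignore them. Say that an $(ap,B)$-edge at $\xi$ is \emph{shared} with $\xi'$ if $\xi'$ has an $(a'p,B)$-edge for some $a'$. Each edge counted in the lemma is shared with states $\xi'$ of total weight at least $1/S_1$ whose position differs from $y(\xi)$. We insert this sum over $\xi'$ and average over translations of $\xi_0$. It then suffices to find $\Theta$ of period $1$, with $\M\Theta\ll P^{3/4}$, having the following property. Whenever $0<|y(\xi)-y(\xi')|\le2|h|L/M^2$, the number of edges at $\xi+j$ shared with $\xi'+j$ has mean at most $\Theta(\xi)$ over $j$.

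Complete the vertex of $\xi$ to $g=\left(\begin{smallmatrix}m&u\\s&v\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$ with $0\le u<m$, and define $g'$ in the same way. Put $\gamma=g^{-1}\operatorname{diag}(D',D)g'$. Neither $\gamma$ nor $u$ changes when both states are translated by $j$. We have $\det\gamma=DD'$, and
\[
t:=\gamma_{21}=Dms'-D'm's\neq0,\quad\gamma_{22}=\frac{Dm+tu'}{m'},\quad(m,u)\gamma=D'(m',u').
\]
Hence all entries of $\gamma$ are $x^{o(1)}$, and there are $x^{o(1)}$ possible matrices. By \eqref{unique}, a given $(A,B)$-edge occurs for a proportion at most $1/q$ of the $j$. The edges for which $p$ or $q$ divides $tDD'$ thus contribute $O(LY_0^2)$.

Consider any other shared edge, and put $A'=a'p$, $\rho=h(A-B)$ and $\rho'=h(A'-B)$. The two edge equations give
\[
\binom{Ar}{Bn}=g\binom i\rho,\qquad\binom{D'A'r'}{DBn'}=g\gamma\binom{i'}{\rho'},\qquad i,i'\ll Y.
\]
Both first coordinates are divisible by $p$, and both second coordinates by $q$. So $pq$ divides the determinant of these vectors. After multiplication by $t$, this reads
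\[
(ti-\gamma_{11}\rho)(ti'+\gamma_{22}\rho')\equiv-DD'\rho\rho'\pmod{pq},
\]
and the right side is a unit. We count solutions by the method of Cilleruelo--Garaev \cite{CG}. Dirichlet's theorem gives $1\le\lambda\le P^{2/3}$ and $e_1,e_2\ll P^{5/3}$ such that multiplication by $\lambda^2t^{-2}$ turns the left side into
\[
(\lambda i+e_1)(\lambda i'+e_2)=e_1e_2+\lambda(\lambda ii'+e_1i'+e_2i).
\]
This integer is nonzero. The last bracket is $O(P^{8/3}Y_0^2)$ and is determined modulo $pq$. The divisor bound leaves $P^{2/3+o(1)}Y_0^2$ solutions. Allowing for all $a'$, we see that $i$ lies in a set of at most $P^{0.7}$ integers, depending only on $\gamma,A,B$. Since $im+\rho u\equiv0\pmod p$, the integer $u$ lies in one of at most $P^{0.7}$ classes modulo $p$.

Fix $m$ and $\gamma$. Let $\phi_p(u)$ be $P^{-1}$ times the number of $(a,B)$ for which $u$ lies in one of these classes. Then $\phi_p$ has period $p$, it is at most $Y_0^2$, and its mean is at most $Y_0^2P^{-0.3}$. We may take
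\[
\Theta=O(LY_0^2)+\max_\gamma\sum_p\phi_p(u).
\]
For $k=\lfloor\log M/\log2P\rfloor$, the Chinese remainder theorem gives
\[
\frac1m\sum_{0\le u<m}\Big(\sum_p\phi_p(u)\Big)^k\le2(Y_0^2P^{0.7}+kY_0^2)^k.
\]
We sum over $\gamma$ and take $k$th roots, which yields $\M\Theta\le Y_0^2P^{0.7+o(1)}$.
\end{proof}

\begin{lemma}\label{spread}
Let $U$ be the step on a slot that $K$ ignores and $K'$ does not change. Let $K$ and $K'$ be admissible, and respectively $S_1$-spread and $S_2$-spread, with $S_1,S_2\ge1$. Then $KUK'$ becomes $(S_1S_2/2L)$-spread after deleting a translation-invariant set of paths of mass $O(S_1P^{-1/4})$.
\end{lemma}

\begin{proof}
Consider a path from $\xi_0$ whose step uses an $(ap,B)$-edge. We delete it if $(\xi_0,p,B)$ is crowded, or if $p$ divides the coordinate $s$ of its endpoint. These paths have mass $O(S_1P^{-1/4}+1/P)$. On every other path, $p$ divides the reduced denominator of the final position, which is at most $x$. A prescribed final position thus allows at most $L$ primes $p$. Each contributes weight at most $(2/S_1)(1/S_2)$.
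\end{proof}

\subsection{Major and minor arcs}
Fix an even real $\Psi\in C_c^\infty((-1,1))$ with $\int\Psi=1$. For $1\le R\le P^{1/100}$, put
\[
\psi_R(t)=\frac{R^2}P\Psi\Big(\frac{R^2t}P\Big)\sum_{d\le R}c_d(t),\qquad E_{A,B}(\bv,\bw)=\one_{t=0}-\psi_R(t),
\]
where $t=Bmn-Ars-h(A-B)$. We write $T=E+T^{\rm maj}$, with $E=Y^{-1}\sum_{(A,B)=1}E_{A,B}$. The fractions $n/r$ are $\gg M^{-2}$ apart, so only $O(1)$ vertices $\bw$ have $|t|\le P$. Together with \eqref{unique}, this gives
\begin{equation}\label{triv}
\sum_\bw|\psi_R(t)|\ll R^4/P,\qquad\operatorname*{mean}_j\sum_\bw|E_{A,B}(\bv+j,\bw)|\ll R^4/P.
\end{equation}
In particular, $\|EF\|_2\ll R^4Y_0$ for tame $F$. We first estimate $E$ on periodic functions.

\begin{lemma}\label{minor}
Fix coprime $a,b\in\mathcal A$. Let $F_p,G_q$ be functions on $\mathcal V$, bounded by $1$, with a common period $Q\le x$. Then
\[
\M\sum_{p\ne q}F_p\cdot E_{ap,bq}G_q\ll PY_0^2/R.
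\]
\end{lemma}

\begin{proof}
By averaging over partitions $\mathcal P=\mathcal P_1\sqcup\mathcal P_2$, we may let $p\in\mathcal P_1$ and $q\in\mathcal P_2$ vary independently. By \eqref{triv}, at a cost $O(LR^4)$ we may assume that $F_p=0$ if $p\mid Qm$, and that $G_q=0$ if $q\mid Qr$.

Divide each unit interval into $\lceil M^2/Y\rceil$ equal cells. Suppose that $As/m$ lies in the cell with centre $\sigma$ and $E_{A,B}(\bv,\bw)\neq0$. Then $(m,As)$ and $(r,Bn)$ lie in
\[
\mathcal C_\sigma=\{(v_1,v_2):|v_1|\le2M,\ |v_2-\sigma v_1|\le C_hY/M\},
\]
which has area $\asymp Y$. Call the cell bad if $(R/Y)\mathcal C_\sigma$ contains a nonzero integer point. In that case, $dAs$ is within $O(R)$ of a multiple of $m$ for some $1\le d\le2MR/Y$. The number of such $s\bmod m$ is
\[
\ll\sum_d\big(R+Y_0\gcd(d,m)\big)\ll MR^2\tau(m)/P.
\]
By \eqref{triv}, we may remove the bad cells at a cost $O(LR^6)$. For any other cell, Minkowski's second theorem gives a basis of $\mathbb Z^2$ in which the points of $\mathcal C_\sigma$ have coordinates $|i_1|\le H_1$, $|i_2|\le H_2$, with $H_1H_2\asymp Y$ and $H_1,H_2\gg R$.

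For given $p,q$, the mean $\M$ is a sum over pairs $(m,As),(r,Bn)$ modulo simultaneous translation by $Qabpq$, with weight $1/(MQBm)$. Now take any pair of integer vectors $(m,s'),(r,n')$ modulo translation by $Qab$, with $p\nmid Qm$ and $q\nmid Qr$. It has exactly one translate modulo $Qabpq$ with $p\mid s'$ and $q\mid n'$. Put $F'_p(m,s')=F_p(m,(s'+jQabm)/A)$, where $j$ makes the numerator divisible by $p$. This is independent of $j$, and we take it to be zero if the argument is not in $\mathcal V$. Define $G'_q$ likewise, and absorb $M/m$ and $Y/B$ into these functions. Our sum becomes
\[
\frac1{QM^2Y}\sum_{0\le s'/m<Qab}\ \sum_{r,n'}\sum_{p,q}F'_p(m,s')G'_q(r,n')\int_0^1\Sigma(\vartheta)e\big(\vartheta(mn'-rs'-hap+hbq)\big)\,d\vartheta,
\]
where $\Sigma$ is the Fourier transform of $\one_{t=0}-\psi_R(t)$.

Poisson summation shows that $\Sigma\ll1$, and that $\Sigma\ll1/R$ within $R/P$ of a fraction with denominator at most $R$. Any other $\vartheta$ is within $d^{-2}$ of a reduced fraction with denominator $R<d\le P/R$. In one cell, the matrix $e(\vartheta(mn'-rs'))=e(\pm\vartheta(i_1j_2-i_2j_1))$ is part of a tensor product. Its norm is always $O(Y)$. In the second case, the large sieve bounds it by $O((1+H_1/d)(H_2+d))=O(Y/R)$. By Parseval's identity, the vector $\sum_pF'_pe(-\vartheta hap)$ on $\mathcal C_\sigma$ has mean square norm $O(YP)$, and similarly for $G'$. Each cell thus contributes $O(Y^2P/R)$. There are $O(QabM^2/Y)$ cells.
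\end{proof}

A tame function $F$ is \emph{$\eta$-balanced} if, for all $d\le\sqrt P$, all $u_1,u_2$ and all real $t_1,t_2$,
\[
\mathbb E_{\mathcal D}\Big|\frac1x\sum_{m\equiv u_1,\ s\equiv u_2\,(d)}F\,m^{it_1}s^{it_2}\Big|\ll\eta(1+|t_1|+|t_2|).
\]
By \eqref{osc}, $f$ is $P^{-1/4}$-balanced.

\begin{lemma}\label{major}
If $F$ is $\eta$-balanced, with $P^{-1/4}\le\eta\le1$, and $G$ is tame, then $\langle F,T^{\rm maj}G\rangle\ll(RY_0)^{O(1)}\eta^{1/4}$.
\end{lemma}

\begin{proof}
We add the terms $p=q$, using \eqref{triv}. We fix $a$, $b$, $d\le R$ and the classes of $m,s,r,n,p,q$ modulo $d$, so that $c_d(t)$ is constant. The factor $\Psi(R^2t/P)$ is a function of
\[
x\log(Bmn/Ars),\quad\log(rs/x),\quad\log(p/P),\quad\log(q/P).
\]
All four variables are bounded on the support, and derivatives of order $j$ are $O_j((R^2Y_0)^j)$. We insert smooth cutoffs and apply Fourier inversion, with frequencies $v/x,v_1,v_2,v_3$. The transform is $\ll(RY_0)^{O(1)}(1+|v|/x)^{-4}\prod(1+|v_i|)^{-4}$. We estimate the sum over $q$ trivially and the sum over $p$ by \eqref{primes}. It remains to show that
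\[
\mathbb E_{\mathcal D}\int|\widehat F(v)\widehat G(v)|\Big(\frac1{1+|v-v_2|}+P^{-1/10}\Big)\frac{dv}{(1+|v|/x)^2}\ll L^{O(1)}\eta^{1/4}(1+|v_1|+|v_2|).
\]
Here $\widehat F(v)=x^{-1}\sum F\,(m/s)^{iv}s^{iv_1}$, summed over the fixed classes, and $\widehat G$ is similar. The numbers $\log(m/s)$ are $\gg1/x$ apart. The mean value theorem for exponential sums gives $\mathbb E_{\mathcal D}\int|\widehat F|^2(1+|v|/x)^{-2}dv\ll\|F\|_2^2$, and likewise for $G$. This handles the term $P^{-1/10}$ and the range $|v-v_2|>\eta^{-1/4}$. In the remaining range, we use $\mathbb E|\widehat F\widehat G|\le L^{O(1)}(\mathbb E|\widehat F|)^{1/2}$ and the hypothesis on $F$.
\end{proof}

\begin{lemma}\label{balanced}
There is an absolute $c_1>0$, independent of $\varepsilon_0$, such that $KTf$ is $P^{-c_1}$-balanced for every admissible $K$.
\end{lemma}

\begin{proof}
Since $s=yDm$, we must bound $\langle Tf,K^*(G_0y^{it})\rangle$, where $|G_0|\le1$ has period $d$. For $s\asymp N$, we have $K^*(G_0y^{it})=y^{it}K^*G_0+O(|t|/M)$. After fixing the element of the store, it suffices to prove
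\[
\langle f,T(Gy^{it})\rangle\ll(1+|t|)P^{-c_1}
\]
for a function $|G|\le1$ on $\mathcal V$ of period $Q=x^{o(1)}$. Take $R=P^{4c_1}$. If $c_1$ and $\varepsilon_0$ are small, Lemma~\ref{major} handles $T^{\rm maj}$.

On the support of $E_{A,B}$, we have $n/r=(As/Bm)(1+O(1/x))$. Therefore
\[
|E(Gy^{it})|\le\frac1Y\sum_{(a,b)=1}\Big|\sum_qF_q\Big|+O(|t|x^{-1/2}),\qquad F_q=\sum_{p\ne q}(p/q)^{it}E_{ap,bq}G.
\]
The function $F_q$ has period $Qbq$, and $|F_q|\le\deg(\cdot,bq)+O(R^4)$. Let $F_q^0$ be its average over translations by multiples of $Qb$. Applying Lemma~\ref{minor} with the phase of $\sum_qF^0_q$ gives $\M|\sum_qF_q^0|\ll PY_0^2/R$. The functions $F_q-F_q^0$ are orthogonal, so $\M|\sum_q(F_q-F_q^0)|^2\ll PR^8$. Each term in the expanded square has period $x^{o(1)}$, so both bounds also hold for the average over $s\asymp N$. On that range,
\[
\|E(Gy^{it})\|_1\ll Y_0^3/R+Y_0R^4P^{-1/2}+|t|x^{-1/2}.
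\]
This handles the part of $f$ where $|f|\le R^{1/2}$. By tameness, the rest of $f$ has $L^2$ norm $O(1/P)$.
\end{proof}

Between two spread kernels, the assumption of periodicity can be removed.

\begin{lemma}\label{sandwich}
Let $K_1,K_2$ be admissible and $P^{1/30}$-spread. For tame $F,G$,
\[
\langle K_1^*F,EK_2^*G\rangle\ll P^{4\varepsilon_0}(R^{-1}+R^4P^{-1/60}).
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=\varepsilon_0/5$. Truncating $F$ and $G$ at height $P^\varepsilon$ has a negligible cost. Losing a factor $P^{2\varepsilon}L$, we may thus assume that $|F|,|G|\le1$ and that $D$ lies in a range $(D_*,2D_*]$ on the support of $F$. Then $D\asymp D_*$ on every relevant path. We fix coprime $a,b$ and a partition $\mathcal P_1\sqcup\mathcal P_2$ as before. Put
\[
X_{p,q}(\xi,\xi')=\one_{D_*<D\le2D_*}\,\nu(\xi)\,(K_1E_{A,B}K_2^*)(\xi,\xi').
\]
This is invariant under $(\xi,\xi')\mapsto(\xi+B,\xi'+A)$. It vanishes unless $|py(\xi)/b-qy(\xi')/a|\le\lambda$, where we may take $\lambda\asymp PL/M^2$ with $1/\lambda$ an integer. For $F_0\ge0$ of period $B$, the sum of $\nu F_0$ over one period with $D\asymp D_*$ is $\ll\Upsilon\,\M F_0$, where $\Upsilon=YD_*M^2$.

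From the term $\one_{t=0}$ we delete the paths for which $(\xi,p,B)$ is crowded for $K_1$, or $(\xi',q,A)$ is crowded for $K_2$. This preserves the invariance. By Lemma~\ref{crowd}, the deleted terms have total size $O(\Upsilon YP^{-1/5})$ over one period and all $p,q$. By \eqref{triv}, each absolute row or column sum of $X_{p,q}$ is now at most $\rho\nu$, with $\rho=3P^{-1/30}$.

Divide $[0,1)$ into cells $I$ of length $\lambda$. Fix one of the three choices $I'=I$ or $I'=I\pm\lambda$. For each cell, we form a matrix $X^I$ as follows.
\begin{itemize}
\item The rows $\mathcal I_{p,u}$ are the states with $py/b\in I+u+p\mathbb Z$, modulo translation by $b$.
\item The columns $\mathcal J_{q,v}$ are the states with $qy/a\in I'+v+q\mathbb Z$, modulo translation by $a$.
\item The entry is $X_{p,q}$ at representatives lying over $I+j$ and $I'+j$, where $j\equiv u\ (p)$ and $j\equiv v\ (q)$.
\end{itemize}
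We include only states with $D\asymp D_*$. By the invariance, the entry does not depend on $j$. The spacing of the fractions $s/m$ shows that $X^I$ has $x^{o(1)}$ rows and columns. For this choice of $I'$, the sum $\sum_{p,q}\sum X_{p,q}F\overline G$ is bounded by
\[
\sum_I\sum_{0\le j<N_*}\|X^I[j]\|_\square,\qquad N_*\asymp\frac{PN}{Y_0D_*M}\ge x^\delta.
\]

We now estimate the quantities in Lemma~\ref{sample}. The weights $\nu$ of all rows and columns have total $O(\Upsilon)$, and $\sum_I\|X^I\|_1\ll\Upsilon PR^4$ by \eqref{triv}. To estimate $\sum_I\|X^I\|_\square$, choose extremal vectors in each cell. Multiply both by a random sign attached to the cell, so that terms joining unmatched cells have expectation zero. For some choice of signs, we obtain functions $|F_p|,|G_q|\le1$, of periods $b$ and $a$, such that
\[
\sum_I\|X^I\|_\square\le\Big|\sum_{p,q}\sum_{0\le y(\xi)<B}\nu\,(K_1^*F_p)\cdot E_{A,B}(K_2^*G_q)\Big|+O(\Upsilon YP^{-1/5}).
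\]
For a fixed element of the store, $K_1^*F_p$ and $K_2^*G_q$ are bounded functions on $\mathcal V$ of period $abD$. The sum of any $F_0$ over a period is $BDM\,\M(mF_0)$. After absorbing $B/Y$ and $m/M$, Lemma~\ref{minor} bounds the first term by $O(\Upsilon PY_0^2/R)$.

We apply Lemma~\ref{sample} with $k=\lfloor\delta L/(5\log P)\rfloor$. It gives
\[
\sum_I\sum_j\|X^I[j]\|_\square\ll N_*\Upsilon P^{2\varepsilon-1}\big(Y_0^2/R+R^4P^{-1/60}\big).
\]
We have $N_*\Upsilon\asymp xP^2$. It remains to sum over $a,b$ and to divide by $xY$.
\end{proof}

\subsection{Proof of Proposition~\ref{typeII}}
Put $\Delta=S^{\varepsilon_0/20}$. We may assume that $S$ exceeds a large absolute power of $L$, so that the fixed powers of $L$ below are at most $\Delta^{1/10}$. We suppose that $\|Tf\|_2\ge\Delta^{-1/4}$ and derive a contradiction. This will prove \eqref{goal}.

Let $\phi=T_\Delta Tf$. By \eqref{prune}, $\|Tf\|_2^2=\Delta\langle f,\phi\rangle+O(L^{O(1)}/\Delta)$, so $\|\phi\|_2\ge\Delta^{-2}$. Since $T_\Delta$ is self-adjoint,
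\[
\|T_\Delta^2\phi\|_2\ge\|\phi\|_2^3/\|Tf\|_2^2\ge\Delta^{-7}.
\]

\emph{The first kernel.}
Let $n_0=J\lceil S^{1/J}\rceil$, so that $\binom{n_0}J\ge S$. The first store holds a uniform integer in $(P,2P]$ and a list of $n_0$ independent primes from $(Z,P]$. A prime $p$ has probability $1/(V_1p)$, where $1\le V_1\le\log L$. Let $D$ be the product of all entries. By \eqref{hyp}, this is a store, and it remains one after adding $O(\log L)$ slots.

Choose $J$ places in the list uniformly. Suppose that their entries have product $b\in\mathcal A$ and that the integer is a prime $q\in\mathcal P$. Follow each $(ap,bq)$-edge retained in $T_\Delta$. Replace $q$ by $p$, and write the prime factors of $a$ in the chosen places in each of the $J!$ orders, with weight $b/(2Y_0J!\Delta)$. This defines a self-adjoint admissible kernel of length $1$. On functions of the vertex, its average over the store is $\frac12J!V_1^{-J}T_\Delta$, and $J!V_1^{-J}\ge e^{-V_1}\ge1/L$.

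We delete the paths having a repeated prime in the list, or $(D,s)>1$, at either end. Their mass is $O(L^2/Z)$. Call the result $K_0$. Given the start, the final position determines $n$ and $DAr/B$. Equation \eqref{edge}, divided by $B$, then determines $A/B$. Hence it determines $B$ and the $J$ places. Thus $K_0=K_0^*$ is $S$-spread. Pairing $T_\Delta K_0\phi$ with $T_\Delta^2\phi$ and using \eqref{delete}, we obtain $\|T_\Delta K_0\phi\|_2\ge\Delta^{-8}$.

\emph{Repeated squaring.}
Put
\[
S_i=2L(S/2L)^{2^i},\qquad\eta_i=\Delta^{1-9\cdot2^i}\ge S_i^{-\varepsilon_0}.
\]
Suppose that $K_i$ has length $3\cdot2^i-2$, that $K_i$ and $K_i^*$ are $S_i$-spread, and that $\|T_\Delta K_i\phi\|_2\ge\eta_i$. If $S_i\le P^{1/20}$, we add two slots, with steps $U_1,U_2$. Then
\[
\langle\phi,K_i^*U_1U_2K_i\phi\rangle=\|T_\Delta K_i\phi\|_2^2\ge\eta_i^2\ge P^{-\varepsilon_0/10}.
\]
We apply Lemma~\ref{spread} to this product and to its adjoint, deleting paths of mass $O(P^{-1/5})$. The resulting kernel $K_{i+1}$ and its adjoint are $S_{i+1}$-spread. By \eqref{delete},
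\[
|\langle Tf,T_\Delta K_{i+1}\phi\rangle|=|\langle\phi,K_{i+1}\phi\rangle|\ge\eta_i^2/2,
\]
so $\|T_\Delta K_{i+1}\phi\|_2\ge\eta_{i+1}$. We stop at the first $i$ with $S_i>P^{1/20}$. Then $i\ge1$ and $2^i\le\log P$, so the length and the number of slots are within the permitted ranges. For $K=K_i$ and $\psi=T_\Delta K\phi$, we have $|\langle f,T\psi\rangle|\gg P^{-\varepsilon_0/10}$. Hence $\|T\psi\|_2^2\ge P^{-\varepsilon_0}$.

\emph{The contradiction.}
We apply \eqref{prune} with $\Delta'=P^{\varepsilon_0}$ and obtain $|\langle\psi,TT_{\Delta'}\psi\rangle|\gg P^{-2\varepsilon_0}$. Add three new slots, with steps $U_1,U_2$ of height $\Delta$ and $U_3$ of height $\Delta'$. The last inner product equals $\langle U_1K\phi,TU_3U_2K\phi\rangle$. Lemma~\ref{spread}, with spreads $P^{1/20}$ and $1$, turns $K^*U_1$ and $K^*U_2U_3$ into $P^{1/30}$-spread kernels $K'$ and $K''$. By \eqref{delete},
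\[
|\langle K'^*\phi,TK''^*\phi\rangle|\gg P^{-2\varepsilon_0}.
\]
The function $K'^*\phi$ is the average of $K'^*U_4Tf$ over a further slot. By Lemma~\ref{balanced}, it is $P^{-c_1}$-balanced. Lemmas~\ref{major} and \ref{sandwich}, with $R=P^{7\varepsilon_0}$, now bound the same inner product by
\[
O\big(P^{O(\varepsilon_0)-c_1/4}+P^{-3\varepsilon_0}+P^{32\varepsilon_0-1/60}\big).
\]
For small $\varepsilon_0$, this is a contradiction.\qed

\section{The sum over integers with many prime factors}

\begin{proposition}\label{compare}
Assume \eqref{hyp} and the conditions on $\mathcal A$ stated there. For $0\le H\le x$,
\[
\mathcal N\big((\Lambda-\Lambda_Z)\one_{(x,x+H]}\big)\ll xL^{O(1)}S^{-c_0}.
\]
\end{proposition}

\begin{proof}
By \eqref{rankin} and \eqref{N}, we may replace $\Lambda_Z$ by $\Lambda_Z^+$. With $U=x^\delta$, we write
\[
\Lambda=\Lambda^\sharp+\theta*\Lambda,\qquad\Lambda^\sharp=(\mu\one_{\le U})*\log,\quad\theta=(\mu\one_{>U})*1.
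\]

\emph{The short divisor sums.}
Let $G=(\Lambda^\sharp-\Lambda_Z^+)\one_{(x,x+H]}$. We use \eqref{katai} and expand $G(B\ell-h)$ as a sum over divisors $d\le U$, with coefficients $O(L)$. For each $d$, the integer $A\ell-h$ runs over a class $u$ modulo $r=Ad$. The number $g=(u,r)$ divides both $d$ and $h(A-B)$, so $g=x^{o(1)}$. We count multiples of each divisor in this class, with a total error $O(U^2L^{O(1)})$. By \eqref{mob2} and \eqref{rankin}, the resulting densities of $\Lambda^\sharp$ and $\Lambda_Z^+$ are
\[
\one_{g=1}\frac r{\varphi(r)}+O(x^{-\delta/11}),\qquad\one_{(g,\Pi)=1}\prod_{p\mid(r,\Pi)}\frac p{p-1}+O\big(\tau_3(d)e^{-\sqrt L}\big).
\]
They differ by $O(\tau_3(d)L^2/Z)$, with a further $O(L)$ if $d$ and $A-B$ share a prime exceeding $Z$. The latter $d$ have reciprocal sum $O(L^2/Z)$. By partial summation, each sum over $\ell$ in \eqref{katai} is $O(xL^{O(1)}/YZ)$, which suffices.

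\emph{The convolution.}
For $\theta*\Lambda$, we smooth the endpoints of the interval over a length $x/Z$. We then make dyadic partitions, smooth in the first variable, and apply Mellin inversion truncated at $|t|\le Z^2$. By \eqref{N}, the error is $O(xL^{O(1)}Z^{-1/2})$. Up to a factor $L^{O(1)}$, it remains to bound $\mathcal N(\alpha*\beta)$. Here $\beta_n=\Lambda(n)n^{it}$ on $(N,2N]$ and $\alpha_m=\theta(m)w(m)$. The function $w$ is supported in $(M,2M]$, with $|w|\le1$ and $w^{(j)}\ll_j(Z^2/M)^j$. We have $MN\asymp x$ and $M\ge U/2$.

Suppose that $M\le x^{1/2-\delta}$. Higher prime powers in $\beta$ are then negligible. By \eqref{mob}, a sum of $\theta(m)$ over a progression modulo $d\le P$ with $m\le2M$ is at most
\[
x^{o(1)}\sum_{j\le2M/U}(M/j)^{9/10}\le x^{o(1)}MU^{-1/10}.
\]
Partial summation gives \eqref{osc}, and Proposition~\ref{typeII} applies.

Suppose that $M>x^{1/2-\delta}$. We use \eqref{katai} and $\theta(m)=-\sum_{d\mid m,\,d\le U}\mu(d)$. For $d,d'\le U$, equation \eqref{edge} becomes $m_1(Bdn)-m_2(Ad's)=\rho$, with $\rho=h(A-B)$ and smooth variables $m_1,m_2$. We apply Lemma~\ref{BC}. The errors have total $U^2(UN)^{1.95}x^{o(1)}\ll x^{0.99}$. The main term is
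\[
\sum_{n,s,d,d'}\beta_n\overline{\beta_s}\,\mu(d)\mu(d')\frac{g\one_{g\mid\rho}}{ABdd'ns}\int w\Big(\frac{v+\rho}{Bn}\Big)\overline w\Big(\frac v{As}\Big)dv,\qquad g=(Bdn,Ad's).
\]
The integral is $O(xY)$ and does not depend on $d$. For squarefree $d$, the number $g$ depends on $d$ only through $(d,Ad's)$, which divides $\rho=x^{o(1)}$. After fixing this divisor, we sum over $d$ by \eqref{mob2}. The main term is at most $x^{1+o(1)}U^{-1/10}$, which completes the proof.
\end{proof}

\section{Proof of the main theorem}

\subsection{The choice of parameters}
We put $k=\lceil\kappa\rceil$ and, for a large absolute constant $C_2$,
\[
S=W^{C_2\log(2+\kappa)},\qquad Z=(SL)^{\log L},\qquad t_0=\mathcal E/\kappa.
\]
The hypotheses give $Z\le\exp(L^{1/3})$ and
\begin{equation}\label{t0}
\sqrt{\log(2+\kappa)\log L}\le t_0\ll\log L,\qquad\mathcal E\gg\sqrt{\kappa\log L}\ge1.
\end{equation}
We call a quantity negligible if it is $O(x/W^2)$, and hence $O(H/L^2)$. The error in Proposition~\ref{model} is negligible. It remains to estimate
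\begin{equation}\label{rem}
\sum_{x<n-h\le x+H}(\Lambda-\Lambda_Z)(n-h)\tau_z(n).
\end{equation}

Let $X_i$ be the largest power of $2$ not exceeding $\exp(Le^{-2^it_0})$. Let $I\ge0$ be the least index with $X_I\le Z$. Put
\[
J_i=\Big\lceil\frac{2\log S}{2^it_0}\Big\rceil=\lceil2^{1-i}C_2\mathcal E\rceil.
\]
If $P$ is a power of $2$ with $X_{i+1}\le P<X_i$ and $i<I$, we set $J(P)=J_i$. For sufficiently small $c$, \eqref{t0} gives
\[
J_iS^{1/J_i}\log P\le J_0Le^{-t_0/2}\le L/(\log L)^2,\qquad k^{J_0+1}\le k^2S^{c_0/2}.
\]
So \eqref{hyp} holds. We say that $P$ \emph{suits} $n$ if $n$ has a prime factor in $(P,2P]$ and at least $J(P)$ prime factors in $(Z,P^{\varepsilon_0/J_0}]$. We call $n$ \emph{good} if some $P$ suits it.

The integers divisible by the square of a prime exceeding $Z$ have total weight $O(xL^{O(k)}/Z)$ under $\tau_{k+1}$. They are negligible in all the sums below, and we remove or restore them freely.

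\subsection{The good integers}
Let $\mathcal A_P$ consist of the products of $J(P)$ distinct primes from $(Z,P^{\varepsilon_0/J_0}]$. We classify a good integer $n$ by the largest $P$ that suits it. Write $n=ap\ell$ with $a\in\mathcal A_P$ and $P<p\le2P$. The number of such representations depends only on $P$ and $\ell$. So does the condition that no larger $P'$ suits $n$, since all $J(P)$ primes of $a$ are counted for $P'$. As in Ramar\'e's identity, we obtain
\[
\tau_z(n)\one_{n\text{ good}}=\sum_Pz^{J(P)+1}\sum_{n=ap\ell}\tau_z(\ell)w_P(\ell),\qquad0\le w_P\le1.
\]
We have $|z|^{J(P)+1}\le\tau_k(ap)$. By Rankin's trick, the terms with $\Omega(\ell)>C_3\log W$ contribute to \eqref{rem}
\[
\ll xL^{O(k)}W^{-C_3/4}\prod_{p\le3x}(1-e^{1/4}/p)^{-k}.
\]
This is negligible for a large absolute $C_3$. For the other terms, $|\tau_z(\ell)|\le W^{C_3\log(2+\kappa)}$. Proposition~\ref{compare} bounds their contribution by
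\[
O\big(xL^{O(1)}k^2W^{C_3\log(2+\kappa)}S^{-c_0/2}\big),
\]
which is negligible if $C_2$ is large enough.

\subsection{The remaining integers}
Suppose that $n$ is not good. For each $i<I$, let $p$ be its largest prime factor in $(X_{i+1},X_i]$. Choose $Q_i$ with $\log Q_i=e^{-j/\kappa}\log X_i$ and $e^{-1/\kappa}\log Q_i<\log p\le\log Q_i$, where $j$ is an integer and $0\le j\le\kappa\log L+1$. If there is no such $p$, take the largest permitted $j$. Define $Q_i'$ by
\[
\log Q_i'=\frac{\varepsilon_0}{2J_0}e^{-1/\kappa}\log Q_i.
\]
Then $n$ has fewer than $J_i$ prime factors in $(Z,Q_i']$.

We define a completely multiplicative function $g$. For $\max(Z,X_{i+1})<p\le X_i$, put
\[
g(p)=\begin{cases}4^{-i},&p\le Q_i',\\1,&Q_i'<p\le Q_i,\\0,&p>Q_i,\end{cases}
\]
and put $g(p)=1$ for all other primes. Then $g(n)\ge4^{-\sum iJ_i}$.

By \eqref{t0}, $2^I\ll(\log L)/t_0\ll\mathcal E$. Hence $\sum iJ_i\ll\mathcal E$, and the number of choices for $(Q_i)$ is at most $(\kappa\log L+2)^I=e^{O(\mathcal E)}$. Mertens' theorem gives
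\[
\kappa\sum_{p\le x}\frac{g(p)}p\ll\kappa(\log\log Z+t_0)+\sum_{i<I}\big(1+\kappa\log(2J_0)+\kappa2^{-i}t_0\big).
\]
Both $\log\log Z$ and $\log(2J_0)$ are $O(\log(2+\kappa)+\log\log L)$. By \eqref{t0}, the product of this quantity with $I+1$ is $O(t_0)$. The displayed sum is therefore $O(\mathcal E)$. Lemma~\ref{sieve} now shows that the integers which are not good contribute $O(\min(1,\kappa)^\iota HL^{-1}e^{O(\mathcal E)})$ to \eqref{rem}. Theorem~\ref{main} follows.\qed

\begin{proof}[Proof of Corollary~\ref{real}]
Here $k$ is real. Let $F(s)=((s-1)\zeta(s))^kG_{k,h}(s)$. For $|s-1|\le L^{-1/2}$, we have $|1-p^{-s}|^k\le1+o(1)$ and $|1-(1-2^{-s})^k|\gg\min(1,k)$. Differentiating the Euler product gives $F'/F\ll1+k$, so
\[
F(s)=F(1)\big(1+O((1+k)|s-1|)\big).
\]
We use the loop from Proposition~\ref{model}, now with radius $(1+k)/L$. Its part with $|s-1|>L^{-1/2}$ contributes $O(xe^{-\sqrt L/2})$. The formulas of Hankel and Stirling give
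\[
\mathcal M_{k,h}(x,H)=C_{k,h}HL^{k-1}\Big(1+O\Big(\frac{(1+k)^4}{kL}\Big)\Big).
\]
From the Euler product, $C_{k,h}\gg\min(1,k)^\iota e^{-O(\mathcal E)}$. The relative error from Theorem~\ref{main} is thus $O(L^{-k}e^{O(\mathcal E)})$. In the stated ranges, $\mathcal E^2\ll k\log L+c(k\log L)^2$. For small $c$, the relative error is therefore $O(L^{-k/2})$.
\end{proof}

\end{document}
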